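\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\title[Koszul Duality and Torsion]{Higher Spherical Scissors Congruence:\\ Koszul Duality and Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ra}{\R_{\mathrm{alg}}}
\newcommand{\Sah}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dip}{\mathrm{Dip}}
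\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Comod}{Comod}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\hocolim}{hocolim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Klang, Kuijper, Malkiewich, Mehrle and Wittich assembled the reduced scissors congruence $K$-theory of spheres into a Hopf algebra spectrum, the spectral Sah algebra. We prove that it is the bar construction of an $E_\infty$ Thom spectrum, describe all of its graded comodules, and show that Euclidean, hyperbolic and spherical scissors congruence $K$-theory are among them. We then split an explicit nontrivial torsion spectrum off the reduced $K$-theory of every sphere; Milnor's conjecture on Lie groups made discrete would imply that it carries all of the torsion. Finally, we compute the rational Hopf algebra over the real algebraic numbers, and show that $\tK_m(S^{2k-1})$ has infinite rank for all $k\geq2$ and all nonnegative $m\neq1$.
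\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X^n$ be Euclidean, hyperbolic or spherical $n$-space. Its \emph{scissors congruence group} is generated by the polytopes in $X^n$, with relations that allow a polytope to be cut up and the pieces to be moved by isometries. The basic invariant beyond volume is the Dehn invariant, which records each face of a polytope together with the angle at that face. The angle is a spherical polytope, and it must be taken modulo suspensions, that is, in the \emph{reduced} scissors congruence group of a sphere. Sah \cite{Sah} showed that the reduced groups of all spheres form a Hopf algebra, which coacts on the groups of each of the three geometries.

Zakharevich \cite{Zak} realized the scissors congruence group as $\pi_0$ of a spectrum $K(X^n)$, and Malkiewich \cite{Mal} identified this spectrum and its reduced version $\tK(S^{n-1})$ as Thom spectra. (We always use the full isometry group $I(X)$ and omit it from the notation. The groups $I(X)$ and $O(n)$ are discrete, and $\bO(n)$ denotes the compact Lie group.) The main theorem of Klang, Kuijper, Malkiewich, Mehrle and Wittich \cite{KKMMW} is that the \emph{spectral Sah algebra}
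\[
\Sah=\bigvee_{n\geq0}\tK(S^{n-1})
\]
is a commutative Hopf algebra spectrum lifting Sah's Hopf algebra. They deduce that the classes coming from the circle generate a polynomial algebra, so that $\tK_m(S^{2k-1})\otimes\Q\neq0$ for $k\geq1$ and even $m\geq 0$. They leave the construction of comodule spectra for the three geometries as a problem for later work.

We strengthen their theorem by giving the Hopf algebra a universal property, and this solves the comodule problem. Consider the graded $E_\infty$-ring
\[
\cR=\bigvee_{n\geq0}(\Sph^{-\R^n})_{hO(n)},
\]
whose product is induced by orthogonal sum.

\begin{lettertheorem}[Theorems \ref{suspension}, \ref{koszul} and \ref{geometries}]\label{A}
There is an equivalence of graded commutative Hopf algebra spectra $\Sah\simeq\Sph\wedge_{\cR}\Sph$, and $M\mapsto M\wedge_\cR\Sph$ is an equivalence from graded $\cR$-modules to graded $\Sah$-comodules. In each of the three geometries $\bigvee_nK(X^n)$ is an $\Sah$-comodule whose coaction lifts the Dehn invariant. The corresponding $\cR$-module is $\bigvee_n(X^n)^{-TX^n}_{hI(X^n)}$.
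\end{lettertheorem}

Theorem \ref{A} lets us produce maps of Hopf algebras from maps of rings. We use this to find torsion in the reduced $K$-theory of every sphere. Let $\gamma$ be the universal bundle over $B\bO(n)$, let $M(\Q/\Z)$ be the Moore spectrum, and put
\[
\cT_n=B\bO(n)^{\Sym^2\gamma-\gamma}.
\]

\begin{lettertheorem}[Theorems \ref{retract} and \ref{splitting}]\label{B}
The spectra $\cT_n$ form a graded commutative Hopf algebra spectrum, which is a Hopf algebra retract of $\Sah$ after completion at any prime. For every $n\geq1$ there is an integral splitting
\[
\tK(S^{n-1})\simeq\big(\Sigma^{-1}M(\Q/\Z)\wedge\cT_n\big)\vee Y_n.
\]
The spectra $Y_1,\dots,Y_N$ are all rational if and only if $BO(n)\to B\bO(n)$ is an isomorphism on $H_*(-;\F_p^t)$ for all $n\leq N$ and all primes $p$.
\end{lettertheorem}

Here and below, $t$ denotes the twist by the determinant. The last condition is a case of Milnor's conjecture \cite{Mil}. Unconditionally, $\tK_3(S^2)$ has a summand $\Z/2$, the group $\tK_5(S^3)$ has a summand $\Q/\Z$, and $\tK_*(S^{n-1})$ has torsion in infinitely many degrees for every $n\geq1$ (Corollary \ref{torsion}).

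Our other two results are rational. Let $\Sah^{\alg}$ be the version of $\Sah$ built from inner product spaces over the field $\Ra$ of real algebraic numbers (Section \ref{sec:alg}). For a bigraded vector space $C$, let $\Sh(C)=\bigoplus_qC^{\otimes q}$ be the Hopf algebra with the shuffle product and the deconcatenation coproduct.

\begin{lettertheorem}[Theorem \ref{shuffle} and Proposition \ref{inject}]\label{C}
The map $\pi_*\Sah^{\alg}\otimes\Q\to\pi_*\Sah\otimes\Q$ is injective, and as Hopf algebras
\[
\pi_*\Sah^{\alg}\otimes\Q\cong\Sh\Big(\bigoplus_{k\geq1}\Sigma^{1-2k}\,\Lambda(P_1\oplus\dots\oplus P_{k-1})\otimes\Lambda^{\mathrm{odd}}(E_k)\Big).
\]
Here $P_j$ and $E_k$ are vector spaces of countably infinite dimension in degrees $4j-1$ and $2k-1$, and the $k$-th summand belongs to the sphere $S^{2k-1}$.
\end{lettertheorem}

\begin{lettertheorem}[Theorem \ref{primitives} and Corollary \ref{ranks}]\label{D}
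Let $k\geq2$ and $m\geq0$, with $m\neq1$. Then $\tK_m(S^{2k-1})\otimes\Q$ contains infinitely many free generators of the algebra $\pi_*\Sah\otimes\Q$. Its dimension is $2^{\aleph_0}$, except possibly for $\tK_3(S^3)$.
\end{lettertheorem}

The rational groups of the circle and of even-dimensional spheres are known \cite[\S9]{KKMMW}. So Theorem \ref{D} decides in every degree other than one whether a reduced spherical $K$-group is rationally nonzero. We do not settle degree one. It vanishes rationally over $\Ra$ by Theorem \ref{C}, and over $\R$ its first case is a question about $H_4(SU(2);\Q)$ (Proposition \ref{degreeone}). Nor do we prove that the spectra $Y_n$ are rational.

\begin{remark}
Bar constructions were brought into scissors congruence by Cathelineau \cite{Cat}. That buildings compute the bar constructions of algebras made from classifying spaces is a theme of Galatius, Kupers and Randal-Williams \cite{GKRW}, and of Kupers, Rudenko and Sierra \cite{KRS1}. Campbell and Zakharevich \cite{CZ} showed that, after inverting $2$, the derived Dehn complex of a spherical or hyperbolic geometry computes the twisted homology of its isometry group. Theorem \ref{A} gives an integral and multiplicative form of this duality which includes Euclidean geometry. Analogous comodules for symplectic groups, at the level of homology, appear in \cite{MPP}.

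Milnor \cite{Mil} proved by a transfer argument that $BO(n)\to B\bO(n)$ is split surjective on mod $p$ homology. Theorem \ref{B} rests on an $E_\infty$ refinement of that splitting. The closest predecessor of Theorem \ref{C} is the result of \cite{KRS2} that the Goncharov Lie coalgebra of a number field is cofree, a general linear analogue of our degree zero. As there, the arithmetic input is a theorem of Borel and Yang \cite{BY}, and the canonical map to the bar construction is studied with cap products.
\end{remark}

In Section \ref{sec:susp} we observe that the coproduct of \cite{KKMMW} is induced by the pinch map of a circle, and in Section \ref{sec:comod} we deduce the statements about comodules. In Section \ref{sec:torsion} we equip inner product spaces with suitable $p$-toral groups of symmetries. This is compatible with orthogonal sums, and by work of Jackowski, McClure and Oliver \cite{JMO} it recovers $B\bO(n)$ at the prime $p$ from discrete data. In Section \ref{sec:alg} we show that the bar spectral sequence for $\Sah^{\alg}$ collapses, using cap products to move any class down to degree zero. In Section \ref{sec:app} we twist algebraic classes by transcendental rotations.

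\section{The spectral Sah algebra is a suspension}\label{sec:susp}

In this section we identify $\Sah$ with the suspension of $\cR$ in augmented $E_\infty$-rings. We work in $\infty$-categories, except when we use explicit diagrams of spaces.

\subsection{The bar construction}

A \emph{graded spectrum} is a sequence $Z=(Z_n)_{n\geq0}$, which we also write as a wedge, and we call $n$ the \emph{weight}. A graded $E_\infty$-ring $\cA$ is \emph{connected} if the unit $\Sph\to\cA_0$ is an equivalence. Connected graded $E_\infty$-rings form a pointed $\infty$-category with zero object $\Sph$, in which pushouts are relative smash products. We write $Y\odot\cA$ for the tensor of $\cA$ with a based space $Y$.

\begin{definition}
The \emph{bar construction} of $\cA$ is its suspension $B\cA=S^1\odot\cA\simeq\Sph\wedge_\cA\Sph$. The pinch maps of $S^1$ make it a cogroup in $E_\infty$-rings, that is, a commutative Hopf algebra spectrum.
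\end{definition}

The model $\Delta^1/\partial\Delta^1$ of the circle presents $B\cA$ as the realization of $[q]\mapsto\cA^{\wedge q}$. For $n\geq1$ the skeletal filtration of $(B\cA)_n$ is finite, with quotients
\begin{equation}\label{filtration}
\Sigma^q\bigvee_{\substack{n_1+\dots+n_q=n\\ n_i>0}}\cA_{n_1}\wedge\dots\wedge\cA_{n_q},\qquad1\leq q\leq n.
\end{equation}
Let $\sigma\colon\Sigma\cA_n\to(B\cA)_n$ be the inclusion of the first stage.

\begin{lemma}\label{comparison}
A map $f$ of connected graded $E_\infty$-rings is a mod $p$ homology isomorphism in all weights $\leq N$ if and only if $Bf$ is.
\end{lemma}

\begin{proof}
The terms of \eqref{filtration} with $q\geq2$ involve only weights less than $n$. Apply the five lemma and induction on $N$.
\end{proof}

Rationally, $\cA$ is modeled by a commutative differential graded algebra, and $B\cA$ by its classical bar complex, with the shuffle product and the deconcatenation coproduct. The filtration is then by word length, and $\sigma$ includes the words of length one. In particular the image of $\sigma$ in rational homology consists of primitive elements.

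\subsection{Configurations of subspaces}

Following \cite[\S3]{KKMMW}, let $\Dip$ be the groupoid of finite-dimensional real inner product spaces and isometries. Diagrams of based spaces on $\Dip$ have the Day convolution product
\begin{equation}\label{day}
(D\boxtimes D')(V)=\bigvee_{U\subseteq V}D(U)\wedge D'(U^\perp).
\end{equation}
For diagrams of based CW complexes this formula also computes the derived product. Since $V\mapsto\Sph^{-V}$ is symmetric monoidal, the functor to graded spectra
\[
\Th(D)_n=\big(\Sph^{-\R^n}\wedge D(\R^n)\big)_{hO(n)}
\]
is symmetric monoidal. It also preserves homotopy colimits.

\begin{definition}
Let $A$ be the constant diagram with value $S^0$. It is a commutative monoid under $S^0\wedge S^0\cong S^0$, augmented by projection to weight zero. We set $\cR=\Th(A)$.
\end{definition}

The doubly suspended Tits complex $\Sigma\ST(V)$ is the realization of the based simplicial set whose nonbase $q$-simplices are the flags $0=U_0\subseteq\dots\subseteq U_q=V$. Its points are represented by increasing step functions $\phi$ from $[0,1]$ to the subspaces of $V$. In \cite[\S4]{KKMMW} the diagram $\Sigma\ST$ is given a product, by pointwise sum of step functions, and a coaction of the little intervals operad. The coaction restricts $\phi$ to each little interval and passes to the orthogonal complement of the subspace reached so far. The Hopf algebra $\Sah$ is the image of this bialgebra under $\Th$ \cite[\S7]{KKMMW}, and $\Sah_n\simeq\tK(S^{n-1})$ by \cite[Theorem 1.9]{Mal}.

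\begin{theorem}\label{suspension}
There is an equivalence of graded commutative Hopf algebra spectra $\Sah\simeq B\cR$.
\end{theorem}

\begin{proof}
For a finite based set $S$, the tensor $S\odot A$ in augmented commutative monoids is $A^{\boxtimes(S\setminus*)}$, both strictly and in the derived sense. By \eqref{day}, its value at $V$ is the set of orthogonal decompositions $V=\bigoplus_{s\neq*}V_s$, with a basepoint added. Prolong this functor of $S$ to a continuous functor $Y\mapsto G_Y$ of based CW complexes. The prolongation commutes with realizations of simplicial sets, and realizations of commutative algebras are computed on underlying objects. Hence $G_Y$ models $Y\odot A$, naturally in $Y$.

Concretely, a point of $G_Y(V)$ is a formal sum $\sum y_iV_i$, where $y_i\in Y$ and $V=\bigoplus V_i$ is an orthogonal decomposition. Subspaces at the same point are added and zero subspaces are discarded. The sum is the basepoint if a nonzero subspace lies at the basepoint of $Y$. The product superimposes two sums.

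Take $Y=S^1=[0,1]/\{0,1\}$. Sending $\sum t_iV_i$ to the step function $\phi(t)=\bigoplus_{t_i<t}V_i$ is an isomorphism $G_{S^1}\cong\Sigma\ST$, since it realizes the bijection between ordered decompositions and flags. It takes superposition to pointwise sum.

A tuple $(e_1,\dots,e_r)$ of little intervals defines a collapse map $S^1\to\bigvee_rS^1$, and these maps are the usual $E_1$-cogroup structure on $S^1$. Consider the induced map $G_{S^1}\to G_{\bigvee_rS^1}\cong G_{S^1}^{\boxtimes r}$ on a sum $\sum t_iV_i$ with all $V_i\neq0$. The result is the basepoint unless every $t_i$ is interior to a little interval. In that case its $j$-th entry is $\sum e_j^{-1}(t_i)V_i$, summed over the $t_i$ in the $j$-th interval. In terms of step functions this is the coaction recalled above. So $\Sigma\ST\simeq S^1\odot A$ as bialgebras. Finally $\Th$ preserves colimits of commutative algebras, so $\Th(S^1\odot A)\simeq S^1\odot\cR$, compatibly with the pinch maps.
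\end{proof}

In particular the existence of the antipode, which is deduced in \cite{KKMMW} from Sah's dissection of the sphere, follows from the fact that $S^1$ is a cogroup.

\section{Comodules and the three geometries}\label{sec:comod}

In this section we describe the graded comodules over $\Sah$ and locate the scissors congruence spectra among them.

\subsection{Koszul duality}

The cogroup structure of $\Sah$ is encoded by the cosimplicial $E_\infty$-ring $\Sah^{\wedge\bullet}$. As usual, the $\infty$-category of graded comodules is $\Comod(\Sah)=\Tot\Mod(\Sah^{\wedge\bullet})$, where modules are taken in graded spectra.

\begin{theorem}\label{koszul}
The functor $M\mapsto M\wedge_\cR\Sph$ lifts to an equivalence $\Mod(\cR)\simeq\Comod(\Sah)$. Its inverse sends a comodule to the totalization of its cobar complex. In particular $\cR\simeq\Tot\Sah^{\wedge\bullet}$ as graded $E_\infty$-rings.
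\end{theorem}

\begin{proof}
By Theorem \ref{suspension}, $\Sah^{\wedge\bullet}$ is the Amitsur complex $\Sph^{\wedge_\cR(\bullet+1)}$ of the augmentation $\cR\to\Sph$. We use the following criterion \cite[Proposition 3.22]{Mat}. If a commutative algebra $E$ in a presentably symmetric monoidal stable $\infty$-category $\mathcal C$ generates $\mathcal C$ as a thick tensor ideal, then $\mathcal C\simeq\Tot\Mod(E^{\otimes(\bullet+1)})$.

Discard all weights above $N$, let $\mathcal C$ be the resulting category of truncated $\cR$-modules, and take $E=\Sph$. The fiber $J$ of $\cR\to\Sph$ lies in positive weights, so its smash powers over $\cR$ satisfy $J^{N+1}\simeq0$ in $\mathcal C$. The cofiber of $J^{i+1}\to J^i$ is $J^i\wedge_\cR\Sph$. Thus $\cR$ lies in the thick tensor ideal generated by $\Sph$, and the criterion applies. Now pass to the limit over $N$. The inverse of the equivalence is its right adjoint, which is totalization.
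\end{proof}

\subsection{The Dehn invariant as a coaction}

Fix one of the three types of geometry. We regard an $n$-dimensional geometry $X$ as the unit sphere, a sheet of a hyperboloid, or an affine hyperplane in a vector space $W$ of dimension $n+1$, and we give it weight $n+1$. Isometries act linearly on $W$, and the position vector gives an equivariant isomorphism $\R\oplus TX\cong X\times W$. Malkiewich's theorem \cite[Theorem 1.7]{Mal} therefore reads
\begin{equation}\label{malk}
K(X)\simeq\big(\Sph^{1-W}\wedge\PT(X)\big)_{hI(X)},\qquad
\PT(X)=\hocolim_{\varnothing\neq U\subseteq X}U\Big/\hocolim_{\varnothing\neq U\subsetneq X}U,
\end{equation}
where $U$ runs over the geometric subspaces.

\begin{theorem}\label{geometries}
The graded spectrum $\cM=\bigvee_{n\geq0}(X^n)^{-TX^n}_{hI(X^n)}$ is an $\cR$-module, and
\[
\cM\wedge_\cR\Sph\simeq\bigvee_{n\geq0}K(X^n).
\]
The resulting coaction of $\Sah$ induces the Dehn invariant on $\pi_0$.
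\end{theorem}

\begin{proof}
The groupoid $\Dip$ acts on the groupoid of geometries of the fixed type: $V$ takes $X\subseteq W$ to the geometry $X\oplus V\subseteq W\oplus V$. The groupoid of triples $(X',V,X'\oplus V\cong X)$ is equivalent to the set of nonempty subspaces $U\subseteq X$, with $V$ the normal space $U^\perp$. So Day convolution of a diagram $N$ on geometries with a diagram $D$ on $\Dip$ is given by
\[
(N\boxtimes D)(X)=\bigvee_{\varnothing\neq U\subseteq X}N(U)\wedge D(U^\perp).
\]
The assignment $W\mapsto\Sph^{-W}$ is symmetric monoidal on all finite-dimensional real vector spaces and linear isomorphisms. Hence the functor
\[
\Th'(N)=\bigvee_n\big(\Sph^{1-W}\wedge N(X^n)\big)_{hI(X^n)}
\]
is linear over $\Th$. It also preserves homotopy colimits.

Take $N(X)=X_+$. The inclusions $X\subseteq X\oplus V$ make $N$ an $A$-module, so $\cM=\Th'(N)$ is an $\cR$-module. Moreover $\cM\wedge_\cR\Sph$ is $\Th'$ of the realization of the bar construction
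\[
[q]\longmapsto(N\boxtimes A^{\boxtimes q})(X)=\bigvee_{\varnothing\neq U_0\subseteq\dots\subseteq U_q=X}(U_0)_+.
\]
The zeroth face includes $U_0$ into $U_1$, and the inner faces delete a subspace. The last face deletes $U_q$ if $U_{q-1}=X$ and is trivial otherwise. This is the Bousfield--Kan formula for $\PT(X)$, so \eqref{malk} gives the equivalence.

A point of $\PT(X)$ is a pair $(x,\phi)$, where $\phi$ is an increasing step function and $x$ lies in its initial value. The bar construction replaces $\Sph$ by $[0,1]\odot\cR$, with the interval based at $1$, and the coaction comes from the pinch map $[0,1]\to[0,1]\vee S^1$. So the coaction cuts $\phi$ at $1/2$.

Let $\Delta\subseteq X$ be a simplex with vertices $v_0,\dots,v_n$. Its apartment in $\PT(X)$ is the one-point compactification of the space of pairs $(x,s)\in\Delta\times[0,1)^{n+1}$ with $x_is_i=0$ for all $i$. Here the $x_i$ are barycentric coordinates, and $\phi(t)$ is the span of the $v_i$ with $s_i<t$. With a suspension coordinate $r\in(0,\infty)$, the formula $y_i=rx_i-s_i$ identifies the suspended apartment with the one-point compactification of
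\[
\Omega_\Delta=\Big\{\sum y_iv_i\ \Big|\ \text{all }y_i>-1,\ \text{some }y_i>0\Big\}\subseteq W.
\]
The class $[\Delta]$ is represented by the collapse of $S^W$ onto this open set.

Cutting at $1/2$ collapses the hyperplanes $y_i=-1/2$. The remaining chambers are indexed by the nonempty faces $\Delta'$ of $\Delta$, where $\Delta'$ has the vertices $v_i$ with $y_i>-1/2$. After an increasing change of each coordinate, this chamber is the product of $\Omega_{\Delta'}$ with an open cube. The cube maps to the apartment \cite[\S5.2]{KKMMW} of the projections of the other vertices to the normal space of $\Delta'$, which span the link of $\Delta'$. Projecting these vertices is a unipotent change of basis of $W$, so every chamber contributes with degree $+1$. The coaction therefore sends $[\Delta]$ to $\sum_{\Delta'}[\Delta']\otimes[\operatorname{link}\Delta']$, which is the Dehn invariant.
\end{proof}

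\section{Splitting off torsion}\label{sec:torsion}

In this section we prove Theorem \ref{B}. We first construct a map of Hopf algebras $\rho\colon\Sah\to\cT$. We then show that it has a section at each prime and that it vanishes rationally in positive weights.

\subsection{The topological Sah algebra}

Repeating the definitions of Section \ref{sec:susp} with the usual topology on the morphisms of $\Dip$ gives a connected graded $E_\infty$-ring $\cR^{\tp}=\bigvee_nB\bO(n)^{-\gamma}$ and a map $\cR\to\cR^{\tp}$. We write $\rho\colon\Sah\to\cT=B\cR^{\tp}$ for its bar construction. The next lemma reconciles this notation with the introduction. It uses the classical fact that the topologized Tits building is a sphere; compare \cite{Aro}.

\begin{lemma}
There is an equivalence $(B\cR^{\tp})_n\simeq B\bO(n)^{\Sym^2\gamma-\gamma}$.
\end{lemma}

\begin{proof}
The homotopy fiber of $\prod_iB\bO(n_i)\to B\bO(n)$ is a flag manifold. So in the topological setting $A^{\boxtimes q}(V)$ is the manifold of flags $0=U_0\subseteq\dots\subseteq U_q=V$, with a basepoint added. The degeneracies are inclusions of components, so the ordinary realization computes $(S^1\odot A)(V)$. It is compact. Send $\sum t_iV_i$ to the self-adjoint operator that acts on $V_i$ by $-\cot(\pi t_i)$, and send the basepoint to infinity. By the spectral theorem this is a continuous equivariant bijection onto $S^{\Sym^2V}$, hence a homeomorphism. Now smash with $\Sph^{-V}$ and take homotopy orbits.
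\end{proof}

\subsection{A multiplicative section}

Fix a prime $p$. In this subsection $G$, $P$ and $Q$ are compact Lie groups, and a superscript $\delta$ denotes the discrete topology. A group $P$ is \emph{$p$-toral} if it is an extension of a finite $p$-group by a torus. A $p$-toral subgroup $P\subseteq G$ is \emph{$p$-stubborn} if its Weyl group $N_G(P)/P$ is finite and has no nontrivial normal $p$-subgroup.

\begin{theorem}[{Jackowski--McClure--Oliver \cite[\S2]{JMO}}]\label{jmo}
Every compact Lie group $G$ has a finite-dimensional $\F_p$-acyclic $G$-CW complex with finitely many orbit types, all of whose isotropy groups are $p$-stubborn.
\end{theorem}

A product of stubborn subgroups need not be stubborn, so we use a different collection.

\begin{definition}
Let $\cF(V)$ be the discrete poset of $p$-toral subgroups $P\subseteq\bO(V)$ that have finite Weyl group and satisfy $V^P=0$.
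\end{definition}

\begin{lemma}\label{collection}
Let $G=\bO(V)$.
\begin{enumerate}
\item If $P\in\cF(V)$ and $Q\in\cF(V')$, then $P\times Q\in\cF(V\oplus V')$.
\item If $P,Q\in\cF(V)$, then $(G/Q)^P$ is finite.
\item If $p$ and $\dim V$ are both odd, then $\cF(V)$ is empty. Otherwise it contains every $p$-stubborn subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Weyl group of $P$ is the closed manifold $(G/P)^P$, with tangent space $(\mathfrak g/\mathfrak p)^P$. So it is finite exactly when this vector space is zero. For (1), we have
\[
\mathfrak o(V\oplus V')/(\mathfrak p\oplus\mathfrak q)\cong\mathfrak o(V)/\mathfrak p\ \oplus\ \mathfrak o(V')/\mathfrak q\ \oplus\ (V\otimes V').
\]
None of the summands has nonzero $(P\times Q)$-invariants, and neither does $V\oplus V'$.

For (2), consider a point of the closed manifold $(G/Q)^P$. After conjugating $Q$ we may assume that it is the identity coset and that $P\subseteq Q$. The tangent space there is $(\mathfrak g/\mathfrak q)^P$, which is a quotient of $(\mathfrak g/\mathfrak p)^P=0$.

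For (3), first let $p=2$. A $2$-stubborn subgroup $P$ contains $-\id$, since otherwise $-\id$ would generate a normal subgroup of order two in the Weyl group. Hence $V^P=0$. Now let $p$ be odd. Nontrivial irreducible real representations of tori and of groups of odd order have even dimension. So $\dim V^P\equiv\dim V$ modulo $2$ for every $p$-toral $P$, which settles the case of odd $\dim V$. The group $\bO(V^P)$ embeds in the Weyl group of $P$, so $\dim V^P\leq1$ when $P$ is stubborn. If $\dim V$ is even this forces $V^P=0$.
\end{proof}

By (1), the diagram $V\mapsto|\cF(V)|_+$ is a commutative monoid with a map to $A$. Applying $\Th$ gives a connected graded $E_\infty$-ring $\cR^{(p)}$ with a map to $\cR$.

\begin{proposition}\label{section}
The composite $\cR^{(p)}\to\cR\to\cR^{\tp}$ is a mod $p$ homology isomorphism.
\end{proposition}

\begin{proof}
Let $G=\bO(n)$ and $\cF=\cF(\R^n)$. By the Thom isomorphism, we must show that $|\cF|_{hG^\delta}\to BG$ is an isomorphism on $H_*(-;\F_p^t)$. If $p$ and $n$ are odd, the source is empty, and the homology of the target vanishes because the central element $-\id$ acts on $\F_p^t$ by $-1$. So assume that $\cF$ contains all $p$-stubborn subgroups.

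Let $\cO$ be the category of orbits $G/P$ with $P\in\cF$. Its mapping spaces are discrete, by Lemma \ref{collection}(2). Put
\[
E=\hocolim_{\cO}G/P,\qquad E^\delta=\hocolim_{\cO}(G/P)^\delta.
\]
The space $E^\delta$ is the nerve of the category of orbits in $\cO$ with a chosen point. Taking the stabilizer of the point is a $G^\delta$-equivariant functor from this category to $\cF$, and it is an equivalence of categories. So the map we are studying is the composite
\begin{equation}\label{twomaps}
E^\delta_{hG^\delta}\simeq\hocolim_\cO BP^\delta\longrightarrow\hocolim_\cO BP\simeq E_{hG}\longrightarrow BG.
\end{equation}

For a torus $T$, the fiber of $BT^\delta\to BT$ is the classifying space of a discrete real vector space, which is $\F_p$-acyclic. The map $BP^\delta\to BP$ has the same fiber as the corresponding map for the identity component of $P$. Hence the first map of \eqref{twomaps} is an isomorphism on $H_*(-;\F_p^t)$.

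For the second map it suffices to show that $E$ is $\F_p$-acyclic. We argue as in \cite[\S1]{JMO}. For a $G$-CW complex $Z$, let $\Phi Z$ be the two-sided bar construction over $\cO$ of the functors $G/P\mapsto Z^P$ and $G/P\mapsto G/P$. The evaluation map $\Phi Z\to Z$ is an equivalence when $Z$ is an object of $\cO$, because the first functor is then representable. By induction over cells it is an equivalence whenever the isotropy groups of $Z$ lie in $\cF$. This applies to the complex $Z$ of Theorem \ref{jmo}.

For this $Z$ and any $p$-toral $P$, the space $Z^P$ is $\F_p$-acyclic. Indeed, the identity component of $P$ acts with finitely many isotropy groups, so it has the same fixed points as one of its finite $p$-subgroups. Smith theory applies to that subgroup and then to $\pi_0P$. It follows that $\Phi Z\to\Phi(*)=E$ is a mod $p$ homology isomorphism. As $\Phi Z\simeq Z$ is $\F_p$-acyclic, so is $E$.
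\end{proof}

\begin{theorem}\label{retract}
The composite of the maps of graded commutative Hopf algebra spectra
\[
B\cR^{(p)}\longrightarrow\Sah\xrightarrow{\ \rho\ }\cT
\]
is an equivalence after $p$-completion in each weight.
\end{theorem}

\begin{proof}
By Theorem \ref{suspension} these maps exist. The composite is a mod $p$ homology isomorphism by Proposition \ref{section} and Lemma \ref{comparison}, and in each weight the spectra are bounded below.
\end{proof}

\subsection{The integral splitting}

\begin{lemma}\label{rationalzero}
The map $\rho$ is zero on rational homology in every positive weight.
\end{lemma}

\begin{proof}
The odd weights of $\cR$ and $\cR^{\tp}$ are rationally trivial, because $-\id$ is central and has determinant $-1$. Restriction to the maximal torus identifies $H^*(B\bO(2k);\Q^t)$ with the symmetric polynomials in $k$ variables that are odd in each variable. Dually, $H_*(\cR^{\tp};\Q)$ is the polynomial algebra on its part of weight two. So $\cR^{\tp}$ is rationally a free $E_\infty$-ring, and $H_*(\cT;\Q)$ is an exterior algebra on primitive classes of weight two. In particular it has no nonzero primitives of any other weight.

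We now use induction on the weight $n$. If $\rho_*$ vanishes in all smaller positive weights, then its image in weight $n$ is primitive, and so is zero unless $n=2$. In weight two, \eqref{filtration} identifies $\rho_*$ with a shift of $H_*(O(2);\Q^t)\to H_*(B\bO(2);\Q^t)$. The source is $\Lambda^{\mathrm{odd}}(\R/\Q)$, which lies in odd degrees, and the target lies in even degrees.
\end{proof}

Write $\Gamma Z=\Sigma^{-1}M(\Q/\Z)\wedge Z$, so that there is a fiber sequence $\Gamma Z\xrightarrow{\iota}Z\to Z_\Q$.

\begin{theorem}\label{splitting}
For every $n\geq1$ there is a splitting $\Sah_n\simeq\Gamma\cT_n\vee Y_n$. The spectra $Y_1,\dots,Y_N$ are all rational if and only if $H_*(O(n);\F_p^t)\to H_*(B\bO(n);\F_p^t)$ is an isomorphism for all $n\leq N$ and all primes $p$.
\end{theorem}

\begin{proof}
We have $\Gamma=\bigvee_p\Gamma_p$, where $\Gamma_p=\Sigma^{-1}M(\Z/p^\infty)\wedge-$ inverts the maps that are equivalences after $p$-completion. By Theorem \ref{retract}, the maps
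\[
\Gamma_p\cT_n\simeq\Gamma_p(B\cR^{(p)})_n\longrightarrow(B\cR^{(p)})_n\longrightarrow\Sah_n
\]
assemble to a map $s\colon\Gamma\cT_n\to\Sah_n$ with $\rho s\simeq\iota$. By Lemma \ref{rationalzero} the composite $\Sah_n\to(\cT_n)_\Q$ is null, so $\rho\simeq\iota r$ for some $r\colon\Sah_n\to\Gamma\cT_n$. Then $\iota rs\simeq\iota$. Every map from the rationally trivial spectrum $\Gamma\cT_n$ to $\Sigma^{-1}(\cT_n)_\Q$ is null, so $rs\simeq\id$. Let $Y_n$ be the fiber of $r$.

The spectrum $Y_n$ is bounded below, so it is rational exactly when its mod $p$ homology vanishes for all $p$. Since $\iota$ is a mod $p$ homology isomorphism, this holds exactly when $\rho$ is one in weight $n$ for all $p$. Now apply Lemma \ref{comparison} and the Thom isomorphism.
\end{proof}

\begin{corollary}\label{torsion}
Let $n\geq1$ and $d=n(n-1)/2$.
\begin{enumerate}
\item If $n=2k$ and $j\geq0$, then $\tK_{d+4j-1}(S^{n-1})$ has a summand $(\Q/\Z)^a$, where $a$ is the number of partitions of $j$ into parts of size at most $k$.
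\item If $n$ is odd, then $\cT_n$ is a wedge summand of $\tK(S^{n-1})$. The group $\tK_d(S^{n-1})$ has a summand $\Z/2$, and $\tK_m(S^{n-1})$ has nonzero $2$-torsion for infinitely many $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
The virtual bundle $\Sym^2\gamma-\gamma$ has rank $d$ and orientation character $\det^n$. If $n=2k$, the Thom isomorphism and the Pontryagin classes show that the finitely generated group $\pi_{d+4j}\cT_n$ has rank $a$. The divisible group $\pi_{d+4j}\cT_n\otimes\Q/\Z$ embeds in $\pi_{d+4j-1}\Gamma\cT_n$, and this gives (1).

If $n$ is odd, the homotopy groups of $\cT_n$ are finite $2$-groups. So $\Gamma\cT_n\simeq\cT_n$, and $\pi_d\cT_n=H_0(B\bO(n);\Z^t)=\Z/2$. Suppose that only finitely many homotopy groups were nonzero. The Steenrod algebra is coherent, being the union of finite Hopf subalgebras over which it is free \cite{Mar}. So $H^*(\cT_n;\F_2)$ would be a finitely presented module over it, induced from a nonzero finite module over one of these subalgebras. Its dimension in degrees $\leq m$ would then grow faster than any polynomial in $m$. But it is a shift of $\F_2[w_1,\dots,w_n]$.
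\end{proof}

\begin{remark}
This torsion should be special to the reduced theory. If $I(X^n)$ is given its Lie topology, then $X^n_{hI(X^n)}\simeq B\bO(n)$, so the topological version of the module $\cM$ is free of rank one over $\cR^{\tp}$. By Theorem \ref{geometries}, Milnor's conjecture would therefore imply that the unreduced spectrum $K(X^n)$ is rational for all $n\geq1$.
\end{remark}

\section{The Sah algebra of the real algebraic numbers}\label{sec:alg}

In this section we prove Theorem \ref{C}. From now on homology has rational coefficients unless others are shown. Let $F$ be $\Ra$ or $\R$. Every positive definite form over $F$ has an orthonormal basis, so Section \ref{sec:susp} applies verbatim to inner product spaces $V$ over $F$, with $\Sph^{-V\otimes_F\R}$ in place of $\Sph^{-V}$. We get $\Sah^F\simeq B\cR^F$, and we write
\[
\cH^F_{m,n}=\pi_m\Sah^F_n\otimes\Q,\qquad C^F_{m,n}=H_{m+n-1}(O_n(F);\Q^t)\quad(n\geq1).
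\]
For $F=\Ra$ we use the superscript $\alg$. Both groups vanish for odd $n$, as in Lemma \ref{rationalzero}.

The map $\sigma\colon C^F_{m,n}\to\cH^F_{m,n}$ is induced by the equivariant inclusion $S^1\to\Sigma\ST(F^n)$ of the edge $0\subset F^n$. It therefore commutes with cap products: if $\omega\in H^j(O_n(F);N)$ for a rational vector space $N$ with trivial action, then
\begin{equation}\label{cap}
\omega\cap\sigma(z)=\pm(\sigma\otimes\id)(\omega\cap z)\quad\text{in }\cH^F_{m-j,n}\otimes N.
\end{equation}

We use two standard facts about a connected graded-commutative Hopf algebra over $\Q$ \cite[Proposition 4.17 and Theorem 7.5]{MM}. Its primitives inject into its indecomposables, and it is the free graded-commutative algebra on any lift of its indecomposables. These apply to $\cH^F$, which is connected when graded by $m+n$.

\subsection{Homology of the orthogonal groups}

Borel and Yang \cite[Theorem 2.1]{BY} prove that if $G$ is a connected, simply connected, absolutely almost simple group over a number field $L$, then restriction from continuous cohomology is an isomorphism
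\[
H^*_{\mathrm{cts}}(G(L\otimes_\Q\R);\R)\cong H^*(G(L);\R).
\]
(For anisotropic groups, the only ones we need, see also \cite[Chapter XIII]{BW}.) The K\"unneth formula extends this to products. Suppose that $G$ is defined over $\Q$ and that $G(\R)$ is compact. The real places then contribute nothing. By the van Est isomorphism, each complex place contributes the singular cohomology of the manifold $G(\R)$. So, choosing an embedding for each complex place $v$, we have
\begin{equation}\label{by}
H^*(G(L);\R)\cong\bigotimes_{v\text{ complex}}H^*_{\mathrm{sing}}(G(\R);\R),
\end{equation}
naturally in $G$. If $L\subseteq L'$, the factor of an embedding of $L'$ that extends $v$ restricts isomorphically to the factor of $v$. Hence $H_*(G(L))\to H_*(G(L'))$ is injective.

We apply this to the spin group of a sum of $2k$ squares, for $k\geq2$. For $k=2$ it is a product of two simple groups over $\Q$. Recall that
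\begin{equation}\label{spin}
H^*_{\mathrm{sing}}(\Spin_{2k}(\R);\R)=\Lambda(y_1,\dots,y_{k-1},e),\qquad|y_j|=4j-1,\quad|e|=2k-1,
\end{equation}
where $y_j$ and $e$ are the suspensions of the Pontryagin and Euler classes. Conjugation by a reflection fixes each $y_j$ and negates $e$.

\begin{proposition}\label{homology}
For $k\geq1$ there is an isomorphism of coalgebras
\[
H_*(SO_{2k}(\Ra))\cong\Lambda(P_1\oplus\dots\oplus P_{k-1}\oplus E_k),
\]
where $P_j$ and $E_k$ consist of primitives, have countably infinite dimension, and lie in degrees $4j-1$ and $2k-1$. A reflection acts by the automorphism that fixes each $P_j$ and negates $E_k$. Consequently
\begin{equation}\label{cogenerators}
C^{\alg}_{*,2k}\cong\Sigma^{1-2k}\,\Lambda(P_1\oplus\dots\oplus P_{k-1})\otimes\Lambda^{\mathrm{odd}}(E_k).
\end{equation}
\end{proposition}

\begin{proof}
For $k=1$ the group is countable and abelian of infinite rank, and a reflection inverts it. Take $E_1=SO_2(\Ra)\otimes\Q$.

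Let $k\geq2$. Sums of squares in $\Ra$ are squares, so the spinor norm is trivial and $\Spin_{2k}(\Ra)\to SO_{2k}(\Ra)$ is onto, with kernel of order two. The homology in question is therefore the union of the coalgebras $H_*(\Spin_{2k}(L))$ over the number fields $L\subseteq\Ra$. By \eqref{by} and \eqref{spin}, each of these is dual to an exterior algebra on odd generators. So the iterated coproducts identify the associated graded of its coradical filtration with the exterior coalgebra on its primitives. This property passes to the union.

Choose a graded projection from the union onto its primitives that commutes with the reflection. It induces an equivariant coalgebra map to the exterior coalgebra on the primitives. This map is an isomorphism on associated gradeds, hence an isomorphism. Each complex place of $L$ contributes one primitive for each generator in \eqref{spin}, and the number of complex places is unbounded, which gives the dimensions. Finally, $H_*(O_{2k}(\Ra);\Q^t)$ is the $(-1)$-eigenspace of the reflection.
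\end{proof}

\subsection{Collapse of the bar spectral sequence}

The filtration \eqref{filtration} gives a spectral sequence of coalgebras converging to $\cH^{\alg}$. Its first page is the tensor coalgebra on $C^{\alg}$, and $\sigma$ is its edge map from words of length one.

\begin{proposition}\label{sigma}
The map $\sigma\colon C^{\alg}\to\cH^{\alg}$ is injective.
\end{proposition}

\begin{proof}
By \eqref{cogenerators}, $C^{\alg}_{m,n}$ vanishes for $m<0$ and for $m=1$. So the first page is zero in total degree one, no differential hits degree zero, and $\sigma$ is injective on $C^{\alg}_{0,2k}=E_k$.

Now let $0\neq z\in C^{\alg}_{m,2k}$. Choose bases of the $P_j$ and of $E_k$, and expand $z$ in monomials. Write one of the monomials that occur as $u\wedge x$, where $x$ is a basis vector of $E_k$. The monomial $u$ has degree $m$ and has an even number of factors from $E_k$. So the functional $\omega$ that extracts the coefficient of $u$ is fixed by the reflection, and lies in $H^m(O_{2k}(\Ra);\Q)$. The coefficient of $x$ in $\omega\cap z\in E_k$ is, up to sign, that of $u\wedge x$ in $z$. Thus $\omega\cap z\neq0$. By \eqref{cap} and the case $m=0$ we get $\omega\cap\sigma(z)\neq0$.
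\end{proof}

\begin{theorem}\label{shuffle}
There is an isomorphism of bigraded Hopf algebras $\cH^{\alg}\cong\Sh(C^{\alg})$.
\end{theorem}

\begin{proof}
We omit the superscript. Suppose that the differentials before $d^r$ vanish. Then $d^r$ is a coderivation of the tensor coalgebra on $C$, so it is determined by its component $C^{\otimes(r+1)}\to C$. The image of this component lies in $\ker\sigma=0$. Hence the spectral sequence collapses at the first page.

The subspace $\sigma(C)$ is primitive, so it injects into the indecomposables. We may therefore choose a bigraded retraction $\pi\colon\cH\to C$ of $\sigma$ that kills $1$ and all products of elements of positive weight. Let $f\colon\cH\to\Sh(C)$ be the coalgebra map determined by $\pi$. Its component in $C^{\otimes q}$ is $\pi^{\otimes q}$ applied to the reduced coproduct with $q$ outputs. On a class of filtration $q$ this returns the leading term of the class, and all longer components vanish. So $f$ induces the identity on associated gradeds, and is bijective.

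The two coalgebra maps $\cH\otimes\cH\to\Sh(C)$ given by $f(ab)$ and $f(a)f(b)$ have the same projection to $C$, namely $\pi\otimes\varepsilon+\varepsilon\otimes\pi$, where $\varepsilon$ is the counit. They are therefore equal, and $f$ is multiplicative.
\end{proof}

\begin{proposition}\label{inject}
The map $\cH^{\alg}\to\cH^{\R}$ is injective.
\end{proposition}

\begin{proof}
Up to a shift, $\cH^F_{*,n}$ is the homology of the bar complex of $O_n(F)$ with coefficients in the twisted reduced simplicial chains on $\Sigma\ST(F^n)$. A basis element consists of a tuple of orthogonal matrices and a flag, and we record the flag by its orthogonal projection matrices. Suppose that a cycle $z$ over $\Ra$ bounds a chain $c$ over $\R$. The entries of the matrices in $c$ generate a finitely generated $\Ra$-subalgebra of $\R$. By the Artin--Lang homomorphism theorem it has an $\Ra$-algebra map to $\Ra$. Applied entrywise, this map preserves orthogonal matrices, their products and determinants, projections and their ranks, inclusions of subspaces, and the action on flags. So it commutes with the boundary and fixes $z$. It takes $c$ to a chain over $\Ra$ with boundary $z$.
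\end{proof}

\section{Application: generators in every degree but one}\label{sec:app}

We finish by passing from algebraic to real coefficients. The idea is to represent a class on a special unitary group, where it can be multiplied by the homology of the circle of scalars. We regard $SU_k$ as the $\Q$-subgroup of $SO_{2k}$ defined by the standard complex structure $J$.

\begin{lemma}\label{unitary}
Let $k\geq2$ and $a\in\{0,3\}$. The map $H_{a+2k-1}(SU_k(\Ra))\to C^{\alg}_{a,2k}$ is nonzero.
\end{lemma}

\begin{proof}
The inclusion lifts to $SU_k\to\Spin_{2k}$. The Euler class and the first Pontryagin class restrict to $c_k$ and $-2c_2$, so the classes $e$ and $y_1$ of \eqref{spin} restrict nontrivially to $SU_k(\R)$. Choose a number field $L\subseteq\Ra$ with two distinct complex places $v$ and $v'$. By \eqref{by}, the classes $e_v$ and $e_v\cup(y_1)_{v'}$ restrict nontrivially to $SU_k(L)$. They have degrees $2k-1$ and $2k+2$, and a reflection negates both. So in these degrees some homology class of $SU_k(L)$ has a nonzero component in the $(-1)$-eigenspace of $H_*(\Spin_{2k}(L))$. This eigenspace injects into $H_*(O_{2k}(\Ra);\Q^t)$.
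\end{proof}

\begin{theorem}\label{primitives}
Let $k\geq2$. The space of primitive elements in $\tK_m(S^{2k-1})\otimes\Q$ has infinite dimension for $m=0$ and $m=3$. It has dimension $2^{\aleph_0}$ for $m=2$ and for all $m\geq4$.
\end{theorem}

\begin{proof}
For $m=0$ and $m=3$, use $\sigma(E_k)$ and $\sigma(P_1\otimes E_k)$, together with Propositions \ref{sigma} and \ref{inject}. In the other cases write $m=a+2j$, with $a\in\{0,3\}$ and $j\geq1$. Choose $z\in H_{a+2k-1}(SU_k(\Ra))$ with nonzero image in $C^{\alg}_{a,2k}$, and let $\bar z$ be its image in $C^{\R}_{a,2k}$. The same two propositions show that $\sigma(\bar z)\neq0$.

Let $\Omega^*=\Omega^*_{\R/\Q}$ be the algebra of K\"ahler differential forms. The function $\theta(g)=dg\cdot g^{-1}$ is a $1$-cocycle on $O(2k)$ with values in matrices over $\Omega^1$, on which the group acts by conjugation. Put
\[
\omega=\operatorname{tr}(\theta^{\cup2j})\in H^{2j}(O(2k);\Omega^{2j}).
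\]
Let $U(1)$ be the discrete group of real matrices $\lambda=x+yJ$ with $x^2+y^2=1$, and consider the homomorphism
\[
\mu\colon SU_k(\Ra)\times U(1)\to SO(2k),\qquad(g,\lambda)\mapsto\lambda g.
\]
Since $d$ kills algebraic numbers, $\theta(\lambda g)=\alpha(\lambda)J$, where $\alpha\colon U(1)\to\Omega^1$ is the homomorphism $\alpha(\lambda)=x\,dy-y\,dx$. The image of $\mu$ commutes with $J$. Therefore $\mu^*\omega=\pm2k\,(1\times\alpha^{\cup2j})$.

For $w=\lambda_1\wedge\dots\wedge\lambda_{2j}\in H_{2j}(U(1))$, the class $\mu_*(z\times w)$ defines an element of $C^{\R}_{m,2k}$. By \eqref{cap} and the naturality of cap products,
\[
\omega\cap\sigma\mu_*(z\times w)=\pm2k\,(2j)!\ \sigma(\bar z)\otimes\alpha(\lambda_1)\wedge\dots\wedge\alpha(\lambda_{2j}).
\]
For $\lambda=(1-t^2+2tJ)/(1+t^2)$ we have $\alpha(\lambda)=2\,dt/(1+t^2)$. Let $t$ range over a transcendence basis of $\R$. The forms on the right, indexed by its subsets of size $2j$, are then linearly independent. So the corresponding $2^{\aleph_0}$ primitive classes $\sigma\mu_*(z\times w)$ are linearly independent. The dimension is no larger, because the chain complex in Proposition \ref{inject} has cardinality $2^{\aleph_0}$.
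\end{proof}

\begin{corollary}\label{ranks}
Let $k\geq2$ and $m\geq0$, with $m\neq1$. The free graded-commutative algebra $\pi_*\Sah\otimes\Q$ has infinitely many generators in $\tK_m(S^{2k-1})\otimes\Q$. This vector space has dimension $2^{\aleph_0}$ if $(m,k)\neq(3,2)$.
\end{corollary}

\begin{proof}
A basis of the primitives extends to a set of free generators. So Theorem \ref{primitives} gives everything except the dimensions for $m=0$ and $m=3$. The space $\tK_0(S^1)\otimes\Q\cong\R/\Q$ is primitive. Hence $\cH^{\R}_{0,2k}$ contains $\Sym^k(\R/\Q)$, and $\cH^{\R}_{3,2k}$ contains the product of $\Sym^{k-2}(\R/\Q)$ with a nonzero primitive of $\cH^{\R}_{3,4}$. These have dimension $2^{\aleph_0}$, the latter provided that $k\geq3$.
\end{proof}

Theorem \ref{shuffle} and \eqref{cogenerators} show that $\cH^{\alg}_{1,n}=0$ for all $n$, so algebraic classes cannot help in degree one. We record what the first open case amounts to.

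\begin{proposition}\label{degreeone}
The group $\tK_1(S^3)\otimes\Q$ is isomorphic to the cokernel of $H_4(U(1))\to H_4(SU(2))$, where both groups are discrete.
\end{proposition}

\begin{proof}
In weight four, \eqref{filtration} gives an exact sequence
\[
H_{m+3}(O(2)^2;\Q^t)\to H_{m+3}(O(4);\Q^t)\to\cH^{\R}_{m,4}\to H_{m+2}(O(2)^2;\Q^t).
\]
The last term vanishes for odd $m$. In that case $\cH^{\R}_{m,4}$ is the quotient of $H_{m+3}(O(4);\Q^t)$ by the image of the homology of a maximal torus. Since $\Spin_4(\R)=SU(2)^2$ and a reflection exchanges the factors, $H_*(O(4);\Q^t)$ is the graded exterior square of $H_*(SU(2))$. The image of the torus is the exterior square of the image of $H_*(U(1))$. As $SU(2)$ is perfect, the former square is $H_2(SU(2))$ in degree two and $H_4(SU(2))\oplus\Lambda^2H_2(SU(2))$ in degree four. The vanishing of $\cH^{\R}_{-1,4}$ shows that $H_2(U(1))\to H_2(SU(2))$ is onto, and the case $m=1$ then gives the result.
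\end{proof}

\end{document}
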